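# Exact violation of the fluctuation-dissipation relation in a quenched one-dimensional Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-point functions of a one-dimensional, $\mathcal N$-fold spin-degenerate Fermi gas are determined at large momenta and frequencies after a quench of the contact coupling from $c_0$ to $c$. The derivation involves no truncation and is uniform in time and system size. The occupied spectral weight concentrates on two branches. The branch $\omega=-p^2$ carries Tan's contact. The branch $\omega=p^2$ carries the conserved weight $C_{\rm q}/p^4$, where $C_{\rm q}=(c-c_0)^2g_2(0)$ and $g_2(0)$ is the initial local pair density. The fluctuation-dissipation ratio thus gives an occupation $C_{\rm q}/(\mathcal N\omega^2)$ in place of a Fermi-Dirac function. Whenever $C_{\rm q}>0$, thermalisation is excluded at every energy, for either sign and any strength of the coupling.

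## 1 Introduction

Ultracold atoms in tight waveguides realise models with infinitely many conservation laws [1]. One of them is the Gaudin-Yang model of fermions with contact interactions [2]. Such systems are expected to relax to generalised Gibbs ensembles [3], and the fluctuation-dissipation relation offers a way to tell these from thermal states [4].

Kronenwett and Gasenzer applied this test to the Fermi gas after an interaction quench [5,6]. They solved Kadanoff-Baym equations numerically, in next-to-leading order of the $1/\mathcal N$ expansion of the two-particle irreducible effective action, for $\mathcal N=2$ and one repulsive coupling. At high energies the relation held over the accessible frequencies. At low energies they found a momentum tail $\sim p^{-4.4}$, and in a low-energy run a violation of the relation $\sim p^{-9}$.

Later work has explained how power laws arise in related settings. In equilibrium the momentum distribution falls off as $p^{-4}$, with an amplitude given by Tan's contact [7], and this weight lies at negative frequencies [8]. For two particles, a quench adds a ballistic $p^{-4}$ term governed by the initial contact [9]. The quench-action solution for an initial Bose condensate has a quartic tail in the rapidity distribution [10]. Bouchoule and Dubail argued, at finite coupling by a two-fluid picture, that such a tail adds to the contact, and suggested an extension to fermions [11]. Rylands, Calabrese and Bertini solved the quench of the attractive Fermi gas from a special state of point-like pairs and conjectured a similar addition rule [12]. These solutions rely on overlaps known only for special initial states. To our knowledge, the exact single-particle fluctuation-dissipation ratio has not been obtained for the states of Ref. [5].

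In this article, we prove that, in a weak sense specified in Eq. (32),

$$G^<(\omega,p)\simeq\frac{2\pi}{p^4}\Big[C_{\rm q}\,\delta(\omega-p^2)+\bar C\,\delta(\omega+p^2)\Big],\qquad C_{\rm q}=(c-c_0)^2g_2(0),\tag{1}$$

where $\bar C$ is the contact averaged over the time of observation. The result holds at all times and in the thermodynamic limit. It covers all initial states with a finite fourth moment of the momentum distribution, as well as interacting thermal states. It extends the violation reported in Ref. [5] to all energies, couplings and $\mathcal N\ge2$, with exact exponent and amplitude. It also proves the fermionic addition rule for these states. The state of Ref. [12] has infinite kinetic energy density and is not covered.

Our main tool is a family of conserved operators of finite range. Charges of this kind were proposed in Refs. [13]. We construct them from the Dunkl-type operators of Refs. [14] and prove the properties we need. The essential new step is to compare them with a two-point function at nonzero density, with errors that do not grow in time.

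The model and its two-point functions are introduced in Sect. 2. Sect. 3 relates these functions to the conserved operators, and Sect. 4 applies this relation to the quench. We conclude in Sect. 5. The appendices contain the proofs of the short-distance bounds, the frequency estimates and the conservation laws.

## 2 Two-point functions out of equilibrium

### 2.1 The model Hamiltonian

We set $\hbar=2m=1$, fix a unit of length, and consider a ring of length $L\ge4$. The Hamiltonian is

$$H=K+cV,\qquad K=-\sum_j\partial_j^2,\qquad V=\sum_{j\ne k}\delta(x_j-x_k)=\sum_{\alpha,\beta=1}^{\mathcal N}\int\mathrm dx\,\psi^\dagger_\alpha\psi^\dagger_\beta\psi_\beta\psi_\alpha ,\tag{2}$$

with $c\in\mathbb R$, defined as a quadratic form on the Sobolev space $H^1$. The local pair density is $g_2(t)=\langle V\rangle_t/L$, and the spin-summed contact is $c^2g_2(t)$. With $N$ the particle number, we assume throughout that

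$$\langle N+K\rangle_0\le e_0L\tag{3}$$

for an arbitrary constant $e_0$.

All observables below conserve $N$. We may therefore regard the state as a mixture of $N$-particle wave functions $\Psi$, and squared norms are understood to be averaged over this mixture. The symbols $\lesssim$, $O$ and $o$ are always uniform in $L$, in time, and in the admissible states and time windows. They may depend on $\mathcal N$, the couplings, $e_0$ and fixed auxiliary functions. The lengths $a$, $d$, $\ell$ are taken below a fixed small constant unless stated otherwise.

### 2.2 Fluctuation-dissipation relation

Frequencies are measured with a real, smooth, compactly supported window $w(t)$ with $\|w\|_2=1$ and $\|\dot w\|_2\le1$. The window may be arbitrarily late and arbitrarily long. A bar denotes the time average with weight $w^2$. Let

$$A_\alpha(p,\omega)=\int\mathrm dt\,w(t)\,e^{i\omega t}\psi_\alpha(p,t),\qquad p\in\tfrac{2\pi}{L}\mathbb Z.\tag{4}$$

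To any such amplitude we assign a positive measure on the $(p,\omega)$ plane,

$$[A](\mathcal C)=\frac1L\sum_{\alpha,p}\int\frac{\mathrm d\omega}{2\pi}\,1_{\mathcal C}(p,\omega)\,\langle A^\dagger_\alpha A_\alpha\rangle .\tag{5}$$

The lesser, greater and spectral functions are $G^<=[A]$, $G^>=[A^\dagger]$ and $\rho=G^<+G^>$. The momentum marginal of $G^<$ is the time-averaged momentum distribution. The anticommutation relations give

$$\int\phi(p)\,\mathrm d\rho=\frac{\mathcal N}{L}\sum_p\phi(p).\tag{6}$$

In a stationary state, these measures are the usual functions convolved in $\omega$ with $|\hat w|^2/2\pi$. In a thermal state with inverse temperature $\beta\in(0,\infty]$, the usual functions obey

$$G^<=\frac{\rho}{e^{\beta(\omega-\mu)}+1}.\tag{7}$$

Written for the statistical function $(G^>-G^<)/2$, this is the relation tested in Ref. [5].

By a *late-time limit* we mean any limit of $(G^<,\rho)$, against continuous functions of compact support, along a sequence of windows and system sizes. By Eq. (6), every sequence has a convergent subsequence. This notion includes the diagonal ensemble, and also the stationary functions reached, if the gas relaxes, when $t\to\infty$ is taken after $L\to\infty$.

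### 2.3 Dynamic equation for the field

The field obeys $i\partial_t\psi_\alpha=-\partial_x^2\psi_\alpha+2cJ_\alpha$ with $J_\alpha=\sum_\beta\psi^\dagger_\beta\psi_\beta\psi_\alpha$. Define $Y$ by Eq. (4) with $J$ in place of $\psi$, and $A'$ with $\dot w$ in place of $w$. Then

$$(\omega-p^2)A=2cY+iA'.\tag{8}$$

For $p\neq0$ we introduce the subtracted amplitude $X$, which satisfies

$$X=A+\frac{cY}{p^2},\qquad(\omega-p^2)X=\frac{c\,(\omega+p^2)}{p^2}\,Y+iA'.\tag{9}$$

Its equal-time weight at momenta of order $1/a$ is measured by the case $b=c$ of

$$Q_b(a,t)=\frac1L\sum_{\alpha,p}\Big\|h(ap)\Big(\psi_\alpha(p)+\frac{bJ_\alpha(p)}{p^2}\Big)\Psi(t)\Big\|^2,\qquad h(\theta)=2-2\cos\theta .\tag{10}$$

The term $p=0$ is defined by continuity. Since $h(ap)/p^2$ is the Fourier transform of $\Delta_a(x)=(a-|x|)_+$, we have, with $p_j=-i\partial_j$,

$$LQ_b=\sum_j\|h(ap_j)\Psi+bS_j\Psi\|^2,\qquad S_j\Psi=\sum_{k\ne j}\Delta_a(x_j-x_k)\,\Psi|_{x_j=x_k}.\tag{11}$$

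Here $\Psi|_{x_j=x_k}$ means that the argument $x_j$ is replaced by $x_k$.

## 3 Nonperturbative expansion at short distances

In this section, we show that $Q_c$ is nearly conserved. The small parameter is the distance $a$, and only Eq. (3) is assumed.

### 3.1 Local bounds

For an interval $I$ of length $\ell$, let $N_I$ be the number of particles in $I$, and let $K_I$ be the form $\sum_j\int1_I(x_j)|\partial_j\Psi|^2$. We write

$$\langle\!\langle B_I\rangle\!\rangle_\ell=\frac1{L\ell}\int_0^L\mathrm dx\,\langle B_{[x,x+\ell]}\rangle,\qquad\mathcal K(\ell)=\langle\!\langle K_I1_{N_I\ge2}\rangle\!\rangle_\ell .$$

The following five bounds are proved in App. A. The first three control the local density:

$$N_I^3\lesssim\ell^2K_I\quad\text{in each sector with }N_I>\mathcal N,\tag{12}$$

$$\langle N+K+V\rangle_t\lesssim L,\quad\text{and hence }\mathcal K(\ell)\lesssim1,\tag{13}$$

$$\langle\!\langle N_I^31_{N_I\ge2}\rangle\!\rangle_\ell\lesssim\ell,\qquad\langle\!\langle N_I^31_{N_I\ge3}\rangle\!\rangle_\ell\lesssim\ell^{4/3}.\tag{14}$$

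Next, for bounded $\kappa$ of compact support, $Z_j=\sum_{k\ne j}\kappa((x_j-x_k)/a)\,\Psi|_{x_j=x_k}$ satisfies

$$\frac1L\sum_j\|Z_j\|^2=a\|\kappa\|_2^2\,g_2(t)+O(a^{4/3}).\tag{15}$$

Finally, let $z=(\bar x,r)$ denote the centre and relative coordinate of two particles. We call a positive measure $W(\mathrm dz,\mathrm dz')$ a *pair kernel of range $a$* if on its support all four positions lie in an interval of length $a$, and both marginals are $\lesssim(a^{-1}+\delta(r))\,\mathrm d\bar x\,\mathrm dr$. Then

$$\frac1L\sum_{j<k}\int W\,|\Psi(z)-\Psi(z')|^2\lesssim a\,\mathcal K(2a),\tag{16}$$

where $z,z'$ refer to particles $j,k$ and all other coordinates are integrated over.

### 3.2 Conserved operators of finite range

For $a>0$, we define an operator $t_j$ by a sum over histories. Starting from the configuration $x$, particle $j$ moves to the right with unit speed for a time $a$. Its *partners* are the particles that start in $(x_j,x_j+a)$. Whenever it is to the right of a partner, the two may exchange positions, each keeping its spin. A history with exchanges at times $s_1<\dots<s_n$ has weight $(-c)^n\mathrm ds_1\cdots\mathrm ds_n$. Then $(t_j\Psi)(x)$ is the weighted sum of $\Psi$ at the final configurations. All particles involved stay in $[x_j,x_j+a]$.

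We set $T(a)=\sum_jt_j$ and define $T(-a)$ as its mirror image. In App. C we prove that $T(a)$ commutes with $H$ and that

$$\langle T(a)\rangle_t=\Big\langle\sum_je^{iap_j}+cW_1(a)+c^2W_2(a)\Big\rangle_t+O(L|a|^{10/3}).\tag{17}$$

Here $cW_1$ collects the histories with one exchange, and $c^2W_2$ those with two exchanges with the same partner. Both are sums of two-body operators.

To evaluate them, let the moving particle start at $0$ and its partner at $|r|$. One exchange at $s\in(|r|,a)$ leaves them at $|r|+a-s$ and $s$. Hence, for each pair and either sign of $a$,

$$(W_1(a)\Psi)(\bar x,r)=-\frac12\int_{|r|+|r'|<|a|}\mathrm dr'\,\Psi(\bar x+a/2,r').\tag{18}$$

Two exchanges require $|r|<s_1$ and $2s_1-|r|<s_2<|a|$. This region has area $(|a|-|r|)_+^2/4$, whose integral over $r$ is $|a|^3/6$. Each history preserves Lebesgue measure, so $|a|^{-3}W_2$ is a pair kernel. It remains one if either of $z,z'$ is replaced by $(\bar x,0)$, where $\bar x$ is the centre of $z$. Using Eq. (16) and the Cauchy-Schwarz inequality to make this replacement in both wave functions, we obtain

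$$\frac1L\langle W_2(a)\rangle_t=\frac{|a|^3}{12}\,g_2(t)+O(|a|^{7/2}).\tag{19}$$

### 3.3 Reduction to the two-point function

We compare the conserved operator

$$D(a)=6N-4T(a)-4T(-a)+T(2a)+T(-2a)\tag{20}$$

with $LQ_c$ term by term. Since $h(\theta)^2=6-8\cos\theta+2\cos2\theta$, the terms without an explicit factor $c$ agree. The terms proportional to $c^2$ are both $\frac23c^2a^3g_2L+O(La^{10/3})$, by Eqs. (19) and (15) respectively.

For the terms linear in $c$, put $\Xi=4\Delta_a-\Delta_{2a}$. This function has Fourier transform $h(ap)^2/p^2$, so $\int\Xi=0$. The coefficient of $c$ in $LQ_c$ is

$$2\,\mathrm{Re}\sum_{j\ne k}\big\langle\Psi,\;\Xi(x_j-x_k)\,\Psi|_{x_j=x_k}\big\rangle .$$

For each unordered pair, it is given by a real symmetric measure in $(z,z')$ with marginal $2\Xi(r)\,\mathrm d\bar x\,\mathrm dr$. By Eq. (18), the coefficient in $D(a)$ is also given by a real symmetric measure, with marginal $8\Delta_a-2\Delta_{2a}=2\Xi$.

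The difference $\Omega$ of the two measures therefore has vanishing marginals, and

$$\int\Omega\;\Psi(z)^*\Psi(z')=-\frac12\int\Omega\,|\Psi(z)-\Psi(z')|^2 .$$

As $a^{-2}|\Omega|$ is a pair kernel of range $2a$, Eq. (16) yields

$$\big|L^{-1}\langle D(a)\rangle_t-Q_c(a,t)\big|\lesssim a^3\mathcal K(4a)+a^{10/3}.\tag{21}$$

## 4 Time evolution after an interaction quench

### 4.1 Initial conditions

We say that the gas is *prepared at coupling $c_0$* if Eq. (3) holds and

$$Q_{c_0}(a,0)\le a^3\varepsilon(a)\tag{22}$$

for a fixed bounded function $\varepsilon$ with $\varepsilon(a)\to0$ as $a\to0$.

With $c_0=0$, this holds whenever $L^{-1}\sum_{\alpha,p}(1+p^4)\,n_\alpha(p)$ is bounded, because $h(\theta)\le\theta^2$. Examples are homogeneous Gaussian states with rapidly decaying occupation numbers and no pairing or spin coherence, as considered in Ref. [5]. For these, $g_2(0)=\sum_{\alpha\ne\beta}n_\alpha n_\beta$ in terms of the spin densities. Thermal states at any coupling $c_0$ are shown to satisfy the conditions at the end of Sect. 4.3.

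By Eqs. (11), (15), (22) and the triangle inequality,

$$Q_c(a,0)=\tfrac23C_{\rm q}a^3+o(a^3),\qquad C_{\rm q}=(c-c_0)^2g_2(0).\tag{23}$$

### 4.2 Persistence of the tail

We use Eq. (21) twice. With $\mathcal K\lesssim1$ and the conservation of $D(a)$, it gives $Q_c(a,t)\lesssim a^3$. By Eq. (15), also $Q_0(a,t)\lesssim a^3$. The average of $h(ap)^2$ over $0<a<1/\Lambda$ is bounded below for $|p|\ge\Lambda$. Hence, at all times,

$$\frac1L\sum_\alpha\sum_{|p|\ge\Lambda}n_\alpha(p,t)\lesssim\Lambda^{-3}.\tag{24}$$

This improves the bound on $\mathcal K$. Let $\varphi_d=d^{-1}\varphi(\cdot/d)$, where $\varphi$ is a smooth probability density supported in $[-1,1]$, and let $\Psi_j$ be the convolution of $\Psi$ with $\varphi_d$ in $x_j$. Let $U_j$ be the set on which another particle is within $\ell\le d$ of $x_j$. Then $L\mathcal K(\ell)\le\sum_j\|1_{U_j}\partial_j\Psi\|^2$.

By Eq. (24),

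$$\sum_j\|\partial_j(\Psi-\Psi_j)\|^2\lesssim\sum_{\alpha,p}p^2\min(1,d^2p^2)\,n_\alpha(p,t)\lesssim Ld .$$

Moreover, $|\partial_j\Psi_j|^2\lesssim d^{-3}\int_{|y-x_j|<d}\mathrm dy\,|\Psi|_{x_j=y}|^2$. Thus $\sum_j\|1_{U_j}\partial_j\Psi_j\|^2$ is $\lesssim\ell d^{-3}$ times the mean number of pairs closer than $2d$. That number is $\lesssim Ld$ by Eq. (14). Choosing $d=\ell^{1/3}$, we find

$$\mathcal K(\ell)\lesssim d+\ell/d^2\lesssim\ell^{1/3}.\tag{25}$$

A second use of Eq. (21) now gives, for all $t$ and $L$,

$$|Q_c(a,t)-Q_c(a,0)|\lesssim a^{10/3}.\tag{26}$$

This fixes the momentum distribution of $X$. Take any sequence $\Lambda\to\infty$, with arbitrary admissible sizes, states and windows. It suffices to consider subsequences along which $C_{\rm q}$ converges. Let $\nu_\Lambda$ be the distribution of $q=|p|/\Lambda>0$ under $\Lambda^3[X]$. The mode $p=0$ contributes $O(a^4)$ to $Q_c$, by Eq. (15) at a fixed length. Plancherel's theorem and Eqs. (23), (26) thus give

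$$\int h(sq)^2\,\mathrm d\nu_\Lambda\to\tfrac23C_{\rm q}s^3\qquad\text{for all }s>0 .$$

The bound $Q_c\lesssim a^3$ also gives $\nu_\Lambda(q>R)\lesssim R^{-3}$ and $\int_{q<\delta}q^4\mathrm d\nu_\Lambda\lesssim\delta$ for large $\Lambda$. Therefore limit points $\nu$ exist, and each obeys $\int h(sq)^2\mathrm d\nu=\frac23C_{\rm q}s^3$.

From $h(\theta)^2=4h(\theta)-h(2\theta)$ one obtains the telescoping sum $\theta^2-h(\theta)=\sum_{n\ge1}4^{n-1}h(2^{-n}\theta)^2$. Hence $\int(s^2q^2-h(sq))\,\mathrm d\nu=C_{\rm q}s^3/6$. Two derivatives in $s$ give $\int h(sq)\,q^2\mathrm d\nu=C_{\rm q}s$. Since $\int_0^\infty h(sq)\,\mathrm dq/(\pi q^2)=s$, uniqueness of the Lévy-Khintchine representation implies

$$\nu_\Lambda\to C_{\rm q}\,\frac{\mathrm dq}{\pi q^4}\quad\text{on }(0,\infty).\tag{27}$$

### 4.3 Results

It remains to locate this weight in frequency. In App. B we show, using only Eq. (3), that for fixed $R,\epsilon>0$ and $\Lambda\to\infty$,

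$$[Y]\big(|p|\le R\Lambda,\ |\omega+p^2|>\epsilon\Lambda^2\big)=o(\Lambda),\tag{28}$$

$$G^>\big(|p|\le R\Lambda,\ |\omega-p^2|>\epsilon\Lambda^2\big)=o(\Lambda),\tag{29}$$

and that, for continuous $\phi$ of compact support,

$$\frac1\Lambda\int\phi(p/\Lambda)\,\mathrm d[Y]=\bar g_2\int\frac{\mathrm dq}{2\pi}\,\phi(q)+o(1).\tag{30}$$

Consider the region $\Lambda/R\le|p|\le R\Lambda$, $|\omega-p^2|>\epsilon\Lambda^2$. There, $|\omega+p^2|/|\omega-p^2|\lesssim\min(1,|\omega+p^2|/\Lambda^2)$. The total mass of $[A']$ is at most $\langle N\rangle/L$. Dividing Eq. (9) by $\omega-p^2$ and using Eqs. (28) and (30), we find

$$[X]\big(\Lambda/R\le|p|\le R\Lambda,\ |\omega-p^2|>\epsilon\Lambda^2\big)=o(\Lambda^{-3}).\tag{31}$$

The two terms of $A=X-cY/p^2$ thus concentrate on disjoint parabolas, and their cross term is $o(\Lambda^{-3})$ by the Cauchy-Schwarz inequality. Their weights are given by Eqs. (27) and (30). Momenta above $R\Lambda$ are controlled by Eq. (24). For $\rho$ we combine Eqs. (6) and (29). This proves our main result.

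**Theorem.** *Let the gas be prepared at coupling $c_0$ and evolve at coupling $c$. Put $C_{\rm q}=(c-c_0)^2g_2(0)$ and $\bar C=c^2\bar g_2$. Let $\phi(q,v)$ be bounded, continuous, even in $q$, and zero for small $|q|$. Then, as $\Lambda\to\infty$,*

$$\Lambda^3\int\phi\Big(\frac p\Lambda,\frac\omega{\Lambda^2}\Big)\,\mathrm dG^<=\int\frac{\mathrm dq}{2\pi q^4}\Big[C_{\rm q}\,\phi(q,q^2)+\bar C\,\phi(q,-q^2)\Big]+o(1).\tag{32}$$

*If $\phi$ also has compact support, then*

$$\frac1\Lambda\int\phi\Big(\frac p\Lambda,\frac\omega{\Lambda^2}\Big)\,\mathrm d\rho=\mathcal N\int\frac{\mathrm dq}{2\pi}\,\phi(q,q^2)+o(1).\tag{33}$$

*The errors are uniform in $L$, in the window, and in the initial state for given $e_0$ and $\varepsilon$.*

By uniformity, both formulas hold for compactly supported $\phi$ in every late-time limit, with the limiting values of the amplitudes. Take the cell $\mathcal C=\{\Lambda\le|p|\le2\Lambda,\ \Lambda^2/2\le\omega\le5\Lambda^2\}$. Approximating its indicator function from above and below gives

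$$G^<(\mathcal C)=\frac{7C_{\rm q}+o(1)}{24\pi\Lambda^3},\qquad\rho(\mathcal C)=\frac{(\mathcal N+o(1))\,\Lambda}{\pi}.\tag{34}$$

Equation (7) would require $G^<(\mathcal C)\le e^{-\beta(\Lambda^2/2-\mu)}\rho(\mathcal C)$. Hence, *if $c\ne c_0$ and $g_2(0)$ stays bounded away from zero, no late-time limit obeys the fluctuation-dissipation relation, for any temperature and chemical potential.* For the Gaussian states of Sect. 4.1, it suffices that $c\neq0$ and that two spin states have nonzero density.

In cells of small relative width around $\omega=p^2$, the ratio $G^</\rho$ approaches $C_{\rm q}/(\mathcal N\omega^2)$. Integrating Eq. (32) over frequency gives

$$\frac1L\sum_\alpha\sum_{|p|>\Lambda}\bar n_\alpha(p)=\frac{\bar C+C_{\rm q}+o(1)}{3\pi\Lambda^3}.\tag{35}$$

The exponent of the momentum tail is therefore exactly 4, and its amplitude exceeds Tan's value by $C_{\rm q}$. For $c>0$, $D(a)$ has the eigenvalues $\sum_jh(a\lambda_j)^2$ with real rapidities $\lambda_j$ (App. C). The argument leading to Eq. (27) then shows that $C_{\rm q}$ is also the amplitude of the rapidity tail. Thus Eq. (35) is the fermionic form of the rule proposed in Ref. [11].

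For the balanced gas of Ref. [5], with $\mathcal N=2$, density $n$ and $c=\gamma n$, the ratio $G^</\rho$ at $\omega=p^2$ approaches $\gamma^2n^4/(4p^4)$, independently of the initial energy. The thermal behaviour, the $p^{-9}$ law and the exponent $4.4$ were found there within a truncation and over a finite range of momenta. None of them is the asymptotic behaviour of the exact dynamics.

Nor does the negative-frequency branch dominate in general. For a repulsive quench from the free Fermi sea, the kinetic energy cannot fall below its initial value. Energy conservation then gives $\bar C\le C_{\rm q}$, so at least half of the tail is nonthermal.

Finally, we verify that a grand-canonical state at fixed $c_0$, $\beta$, $\mu$ is prepared at coupling $c_0$. Set $c=c_0$, so that the state is stationary. By App. A, $H-\mu N\ge\frac14(K+N)+(\frac14K-\mu'N)$ for a constant $\mu'$. The grand potential of the state is nonpositive, while that of the ideal gas with Hamiltonian $\frac14K-\mu'N$ is $\gtrsim-L$. The variational principle thus gives Eq. (3), and with it Eqs. (28) and (31).

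In the region $\Lambda\le|p|\le2\Lambda$, $|\omega-p^2|\le\Lambda^2/2$, we have $[A]=O(\Lambda^{-4})$. This follows from Eq. (7) and $\int_{|\omega|>\Lambda^2/4}|\hat w|^2\lesssim\Lambda^{-4}$. In the same region $[Y/p^2]=o(\Lambda^{-3})$, by Eq. (28). Together with Eq. (31), this shows $[X](\Lambda\le|p|\le2\Lambda)=o(\Lambda^{-3})$. Summing over dyadic $\Lambda$ with the weight $h(ap)^2\le\min(16,a^4p^4)$ proves Eq. (22), since bounded momenta contribute only $O(a^4)$.

## 5 Conclusions

We have shown that an interaction quench leaves a permanent contribution $C_{\rm q}/p^4$ on the particle branch of the one-dimensional Fermi gas. Its amplitude depends on the initial state only through the local pair density. The resulting violation of the fluctuation-dissipation relation is exact, occurs at every energy, and survives the thermodynamic and long-time limits in either order. Equation (26) also gives a test for truncated dynamic equations that is independent of energy and number conservation.

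The results are asymptotic in momentum, summed over spin and symmetrised in $p$. We have not proved that the gas relaxes, nor computed the late-time contact. The crossover between the tail and momenta near the Fermi points remains open.

## Appendix A: Short-distance bounds

We work in a sector in which $m$ specified particles lie in $I$ and the other coordinates are fixed outside.

The Neumann levels $(\pi n/\ell)^2$, $n\ge0$, each hold $\mathcal N$ fermions. Thus $K_I\ge(\pi/\ell)^2\sum_{i=0}^{m-1}\lfloor i/\mathcal N\rfloor^2$, which gives Eq. (12).

Let $V_I(r)=\sum_{j\ne k}\delta(x_j-x_k-r)$, summed over the particles in $I$, and let $V_I=V_I(0)$. The inequality $\sup_I|f|^2\le\ell^{-1}\|f\|^2+2\|f\|\|f'\|$ gives $V_I(r)\le(m^2+m^3)/\ell+\ell K_I$. With Eq. (12) we obtain, for $\ell\le1$, the first of the bounds

$$V_I(r)\lesssim N_I/\ell+\ell K_I,\qquad N_IV_I\lesssim N_I^3/\ell+\ell K_I .\tag{36}$$

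The second follows by applying the first to $m$ equal subintervals of $I$. Averaging the first bound over the position of $I$, with $\ell$ small, gives $|c|V\le K/2+\mathrm{const}\cdot N$. Conservation of $H$ and $N$ then gives Eq. (13).

By Eq. (36) with $\ell=1$, the density of pairs at any distance $|r|\le1/2$ is $\lesssim1$. Hence $\langle\!\langle N_I(N_I-1)\rangle\!\rangle_\ell\lesssim\ell$. Sectors with $N_I>\mathcal N$ contribute $O(\ell^2)$ to both averages in Eq. (14). This proves the first bound there.

For the second, it remains to bound the density of particles that have two others within distance $\ell$. Take intervals $I'$ of length $\ell'=\ell^{2/3}$, and let $B_{I'}$ count such particles using only those in $I'$. The density in question is at most $2\langle\!\langle B_{I'}\rangle\!\rangle_{\ell'}$. If $N_{I'}>\mathcal N$, then $B_{I'}\lesssim\ell'^2K_{I'}$. If $3\le N_{I'}\le\mathcal N$, we split $\Psi$ into its mean over the coordinates in $I'$ and a remainder. Poincaré's inequality gives $B_{I'}\lesssim(\ell/\ell')^2+\ell'^2K_{I'}$. By the first bound in Eq. (14), the average is $\lesssim\ell^2/\ell'+\ell'^2\lesssim\ell^{4/3}$.

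Equations (14) and (36) imply

$$\Gamma(\ell)\equiv\frac1L\sum_{j,k,l\ \rm distinct}\big\langle\delta(x_j-x_k)\,1_{|x_l-x_k|\le\ell}\big\rangle\lesssim\langle\!\langle N_IV_I1_{N_I\ge3}\rangle\!\rangle_{2\ell}\lesssim\ell^{1/3}.\tag{37}$$

Expand $\sum_j\|Z_j\|^2$ as a sum over $j,k,l$. The terms $k=l$ give $a\|\kappa\|_2^2\langle V\rangle$. If $\kappa$ is supported in $[-R,R]$, the remaining terms are $\lesssim La\,\Gamma(2Ra)$ by the Cauchy-Schwarz inequality. This is Eq. (15).

To prove Eq. (16), note that the four positions lie in $I=[x,x+2a]$ for a set of $x$ of measure at least $a$. It therefore suffices to bound the integral restricted to $I$ by a multiple of $aK_I1_{m\ge2}$. For any $\Psi_0$ independent of the pair coordinates, one pair contributes

$$\lesssim\int_{I^2}\big(a^{-1}+\delta(r)\big)\,|\Psi-\Psi_0|^2 .$$

If $m\le\mathcal N$, choose $\Psi_0$ as the mean over $I^2$. The Poincaré and trace inequalities bound the sum over pairs by a multiple of $aK_I$. If $m>\mathcal N$, choose $\Psi_0=0$. The sum is then $\lesssim m^2/a+V_I\lesssim aK_I$, by Eqs. (12) and (36).

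## Appendix B: Two-point functions at large momenta

Put $a=1/\Lambda$. Choose $\kappa\in C_c^\infty$ whose Fourier transform has no zero in the relevant range of $p/\Lambda$.

The Fourier coefficient of $\sqrt N Z_1$ in $x_1$ is $a\hat\kappa(ap)J(p)\Psi$. Polarising Eq. (15) between $\kappa$ and its translates shows that the characteristic function of $q=ap$ under $a|\hat\kappa(ap)|^2[Y]$ approaches that of $\bar g_2|\hat\kappa(q)|^2\mathrm dq/2\pi$. Lévy's continuity theorem, applied along subsequences on which $\bar g_2$ converges, gives Eq. (30).

To locate the frequencies, we remove nearby particles with a cutoff. Let $\zeta$ be the square of a real function in $C_c^\infty(-3,3)$, with $\zeta=1$ on $[-2,2]$. Let $0\le\eta\le1$ be smooth, with $\eta(0)=1$ and $\eta=0$ on $[1/2,\infty)$. For a set of positions $\mathbf x=(x_l)$, define

$$\Theta(y;\mathbf x)=\eta\Big(\sum_l\zeta\big((x_l-y)/d\big)\Big).$$

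It vanishes if some $x_l$ is within $2d$ of $y$, and equals one if none lies in $I=[y-3d,y+3d]$. We have $|\zeta'|^2\lesssim\zeta$, and $\sum_l\zeta\le1/2$ on the support of $\Theta$. Hence $|\nabla_{\mathbf x}\Theta|\le C_d$, while $\partial_y\Theta$, $\partial_y^2\Theta$ and $\nabla^2_{\mathbf x}\Theta$ are bounded by $C_dN_I$. Here $C_d$ denotes constants that may depend on $d$. We take $a$ so small that $\kappa(\cdot/a)$ is supported in $[-d,d]$.

For Eq. (28), define

$$\Phi(y;\mathbf x)=\Theta(y;\mathbf x)\iint\mathrm dy_1\mathrm dy_2\,\varphi_d(y_1-y)\varphi_d(y_2-y)\,\Psi(y_1,y_2,\mathbf x).$$

Let $\tilde Z=\sum_{k\ge2}\kappa((x_1-x_k)/a)\,\Phi_k$, where $\Phi_k$ is this expression for the pair $(1,k)$, evaluated at $y=x_k$. The terms of the sum have disjoint supports.

Write $\|\cdot\|_*^2=(N/L)\|\cdot\|^2$. Inserting $\Theta$ into $Z_1$ causes a squared error $\lesssim a\,\Gamma(3d)$, as in the proof of Eq. (15). The smearing causes a squared error $\lesssim ad$, by Eq. (16). Thus

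$$\|Z_1-\tilde Z\|_*^2\lesssim a\,d^{1/3}.\tag{38}$$

Let $H'$ be the Hamiltonian of particles $2,\dots,N$, and $H''$ that of the particles $\mathbf x$. On the support of $\Theta$, neither $y$ nor $y_1,y_2$ meets these particles. In the sense of forms, we therefore have

$$(i\partial_t-H'-\partial_1^2)\tilde Z=\sum_k\Big[-\frac2a\kappa'\,\partial_y\Phi_k+\kappa\,\partial_y^2\Phi_k+\kappa\,(i\partial_t-H'')\Phi_k\Big],\tag{39}$$

where the terms $a^{-2}\kappa''$ have cancelled. The Schrödinger equation gives

$$(i\partial_t-H'')\Phi=\Theta\iint\Psi\,\big(-\partial_{y_1}^2-\partial_{y_2}^2+2c\,\delta(y_1-y_2)\big)\varphi_d\varphi_d+\big(\nabla_{\mathbf x}^2\Theta+2\nabla_{\mathbf x}\Theta\cdot\nabla_{\mathbf x}\big)\iint\varphi_d\varphi_d\Psi .$$

All these terms vanish unless $y_1,y_2$ are the only particles within $2d$ of $y$. For a given configuration and $y$, at most one pair therefore contributes. The squared norm of Eq. (39) is thus at most $C_da^{-1}\langle\!\langle N_I^2+K_I+V_I\rangle\!\rangle_{6d}\le C_da^{-1}$.

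Up to a unitary operator and the factor $\sqrt N$, the vector $a\hat\kappa(ap)Y\Psi(0)$ is the space-time Fourier transform of $we^{iH't}Z_1(t)$. Under this transform, the operator in Eq. (39) becomes $\omega+p^2$. The derivative of the window adds a term of squared norm $O(a)$. Chebyshev's inequality and Eq. (38) give

$$a\int_{|\omega+p^2|>\epsilon/a^2}|\hat\kappa(ap)|^2\,\mathrm d[Y]\lesssim d^{1/3}+C_d\,a^2/\epsilon^2 .$$

Letting $a\to0$ and then $d\to0$ proves Eq. (28).

For Eq. (29), put $f_y=\kappa((\cdot-y)/a)$, and let $\Theta$ act on all $N$ particles. Since $\|\psi^\dagger_\alpha(f_y)\|^2=a\|\kappa\|_2^2$, inserting $\Theta$ into $\psi^\dagger_\alpha(f_y)\Psi$ causes a squared error $\lesssim ad$ on average over $y$. Furthermore,

$$(i\partial_t-H-\partial_y^2)\,\psi^\dagger_\alpha(f_y)\Theta\Psi=\psi^\dagger_\alpha(f_y)\big(\nabla^2\Theta+2\nabla\Theta\cdot\nabla-\partial_y^2\Theta\big)\Psi-2\psi^\dagger_\alpha(\partial_yf_y)(\partial_y\Theta)\Psi .$$

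The mean squared norm of the right-hand side is at most $C_da^{-1}$. Apply $we^{iHt}$ and take the Fourier transform in $y$ and, with $e^{-i\omega t}$, in time. The operator on the left becomes $p^2-\omega$, and Eq. (29) follows as before.

## Appendix C: Conservation laws

### C.1 Commutation with the Hamiltonian

We may assume $N\ge2$ and $c\ne0$. Lift the wave functions to $\mathbb R^N$. The walls $x_j-x_k\in L\mathbb Z$ divide this space into cells, all of which are obtained by reflections from $\mathcal A=\{x_1<\dots<x_N<x_1+L\}$. For a wall $\sigma$, let $r_\sigma=\pm(x_j-x_k-nL)$ be negative on $\mathcal A$. Let $M_\sigma$ be the reflection in $\sigma$, acting on positions only.

Let $\mathcal S$ be the space of all spin-valued $u\in H^1_{\rm loc}$, with no symmetry imposed, that solve

$$(\nabla^2+E)u=2c\sum_\sigma\delta(r_\sigma)\,u .$$

In a ball, divide $u$ by $\exp(\frac c2\sum_\sigma|r_\sigma|)$, summed over the walls meeting the ball. The quotient has a square-integrable Laplacian. Hence $u$ is locally $H^2$ up to the boundary of each cell. If $u$ vanishes in one cell, it solves the free equation across each face, and by analyticity it vanishes in the neighbouring cells. So $u$ is determined by its restriction to $\mathcal A$.

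With $\theta$ the step function, the Dunkl-type operators [14]

$$\mathcal D_j=\partial_j-c\sum_\sigma(\partial_jr_\sigma)\,\theta(r_\sigma)M_\sigma\tag{40}$$

map $\mathcal S$ into itself. To see this, fix a wall and write $\partial_j=\epsilon\,\partial_r+\partial_\parallel$, with $\epsilon=\partial_jr_\sigma$ and $\partial_\parallel$ tangential. The normal part of $\nabla^2$ is $2\partial_r^2$. The jump $c\epsilon u$ of $\partial_ju$ is cancelled by the reflection term, so $\mathcal D_ju\in H^1_{\rm loc}$. The terms of $(\nabla^2+E)\mathcal D_ju$ supported on this wall are

$$\partial_j\big(2c\,\delta(r)u\big)-2c\epsilon\big[\delta'(r)\,u|_0-\delta(r)\,\partial_ru|_{0^-}\big]=2c\,\delta(r)\,\partial_ju|_{0^-},$$

together with $2c\,\delta(r)$ times the reflection terms of the other walls. Their sum is $2c\,\delta(r)\mathcal D_ju$, as required. Since $\mathcal D_j=\partial_j$ on $\mathcal A$, iteration shows that $u$ is smooth on $\bar{\mathcal A}$.

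An eigenspace $\mathcal E$ of $H$ can now be identified with the smooth solutions $f$ of $(\nabla^2+E)f=0$ on $\bar{\mathcal A}$ that obey

$$f_+=0,\qquad(\partial_{j+1}-\partial_j-c)f_-=0\qquad\text{at }x_j=x_{j+1},\tag{41}$$

$$f(x_2,\dots,x_N,x_1+L)=\mathcal Uf(x).\tag{42}$$

Here $f_\pm$ are the parts even and odd under the exchange of spins $j$ and $j+1$, and $\mathcal U$ is a signed cyclic permutation of the spins.

A symmetric polynomial in the $\partial_j$ is even in the normal derivative at each wall. On solutions it therefore equals a tangential operator, and so it preserves Eq. (41). It also preserves Eq. (42), and hence the finite-dimensional space $\mathcal E$. Each $\partial_j$ is a root of a monic polynomial with symmetric coefficients. Thus the derivatives of $f$ span a finite-dimensional space, and

$$f=\sum_\lambda\Pi_\lambda(x)\,e^{i\lambda\cdot x}$$

is a finite sum with spin-valued polynomials $\Pi_\lambda$. Consequently, $f\mapsto\sum_je^{a\partial_j}f$ maps $\mathcal E$ into itself, with eigenvalues $\sum_je^{ia\lambda_j}$.

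Since elements of $\mathcal S$ are determined on $\mathcal A$, the functions $\mathcal D_j^n\Psi$ also span a finite-dimensional space, and this map equals $\Psi\mapsto\sum_je^{a\mathcal D_j}\Psi$ on all of $\mathbb R^N$. Expand $e^{a\mathcal D_j}$ in a Dyson series in $c$. For $x\in\mathcal A$, the only reflections that occur are exchanges of $j$ with its partners, and the series is the convergent sum over histories of Sect. 3.2. Therefore

$$T(a)\Psi=\sum_je^{a\mathcal D_j}\Psi\in\mathcal E\qquad\text{for }\Psi\in\mathcal E.\tag{43}$$

At fixed $N$, $T(a)$ is bounded and $H$ has discrete spectrum. Hence $T(a)$ commutes with $H$.

### C.2 Bounds on the local densities

For a short interval $I$, let $T_I(a)$ be the compression of $T(a)$ to states with all particles in $I$. We regard it as an operator on the whole gas that acts only on the particles in $I$. Divide the ring into equal intervals $I_i$ of length between $|a|$ and $2|a|$. For $a>0$, the histories starting in $I_{i+1}$ cancel in the difference

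$$\tau_i\equiv T_{I_i\cup I_{i+1}}(a)-T_{I_{i+1}}(a)=\sum_j1_{I_i}(x_j)\,t_j .$$

Thus $T(a)=\sum_i\big(T_{I_i\cup I_{i+1}}(a)-T_{I_i}(a)\big)$, and by mirror symmetry this also holds for $a<0$. We claim that, in the sector with $m$ particles in $I_i\cup I_{i+1}$,

$$\|\tau_i\|\lesssim m^{3/2}.\tag{44}$$

Consider first $c>0$. By density, Eq. (43) represents $T(a)$ on the cube $I^N$ for all states. Only the walls $x_j=x_k$ occur there, so the $\mathcal D_j$ may be taken as bounded perturbations of $\partial_j$ on $L^2(\mathbb R^N)$. By Eq. (40), $-\mathcal D_j^\dagger$ turns into $\mathcal D_{N+1-j}$ when the particle labels are reversed. Between antisymmetric states this gives $T_I(a)^\dagger=T_I(-a)$, and hence $T(a)^\dagger=T(-a)$. As these two operators commute, $T(a)$ is normal.

The rapidities $\lambda_j$ are real. Indeed, fix a permutation orbit of exponents occurring in $f$, and keep in all its $\Pi_\lambda$ only the homogeneous part of the highest degree occurring in the orbit. We use a permutation-invariant Hilbert norm on these polynomials. The expressions in Eq. (41) are entire free solutions that vanish on the wall, so they are odd under its reflection. Let $\lambda'$ be $\lambda$ with entries $j,j+1$ exchanged, and put $\xi=\lambda_j-\lambda_{j+1}$. Then

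$$\|\Pi_{\lambda',+}\|=\|\Pi_{\lambda,+}\|,\qquad|c-i\xi|\,\|\Pi_{\lambda',-}\|=|c+i\xi|\,\|\Pi_{\lambda,-}\| .$$

Moving an entry of largest imaginary part to the right therefore cannot increase the norm. If this entry is $\lambda_1$, Eq. (42) gives

$$\|\Pi_\lambda\|=e^{-L\,\mathrm{Im}\lambda_1}\|\Pi_{(\lambda_2,\dots,\lambda_N,\lambda_1)}\|\le e^{-L\,\mathrm{Im}\lambda_1}\|\Pi_\lambda\| .$$

If $\mathrm{Im}\,\lambda_1>0$, all leading parts in the orbit would vanish, which is a contradiction. Applying Eq. (42) $N$ times shows that the imaginary parts sum to zero, so all of them vanish. It follows that $\|T(a)\|\le N$. Each compression inherits this bound, and $\|\tau_i\|\le2m$.

For $c<0$, fix $j$ and let $P$ be the set of particles in $I_i\cup I_{i+1}$ to the right of $x_j\in I_i$. Then $t_j\Psi$ is given by the exponential of $a\big(\partial_j-c\sum_{k\in P}\theta(x_j-x_k)M_{jk}\big)$, where $M_{jk}$ exchanges positions. The generator preserves antisymmetry in $P$ and has Hermitian part $\frac12|c|a\sum_{k\in P}M_{jk}$. In an orbital basis, with Fermi operators $b_{n\alpha}$ for the particles in $P$,

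$$\sum_{k\in P}M_{jk}=\sum_{\alpha,n,n'}|n\rangle\langle n'|\otimes b^\dagger_{n'\alpha}b_{n\alpha}=\mathcal N-\sum_{\alpha,n,n'}|n\rangle\langle n'|\otimes b_{n\alpha}b^\dagger_{n'\alpha}\le\mathcal N .$$

The exponential thus has norm at most $e^{|c|a\mathcal N/2}$. It evaluates $\Psi$ only where $P\cup\{j\}$ are the rightmost particles of the interval. For fixed $j$, a configuration lies in at most $m$ of these regions. Hence $\|1_{I_i}(x_j)t_j\|\lesssim m^{1/2}$, and summing over $j$ gives Eq. (44).

### C.3 Remainder of the expansion

Let $\mathcal R_i$ be the part of $\tau_i$ omitted in Eq. (17). It vanishes for $m\le1$. Each history acts as a measure-preserving change of variables times an indicator function. The histories with $n$ exchanges thus have total norm at most $m(|c|am)^n/n!$. For $|c|am\le1$, this gives

$$\|\mathcal R_i\|\lesssim a^2m^31_{m\ge3}+a^31_{m=2}.$$

For $|c|am>1$, we instead bound $\tau_i$ by Eq. (44) and the three retained terms separately:

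$$\|\mathcal R_i\|\lesssim m^{3/2}+am^2\lesssim a^{3/2}m^3 .$$

For small $a$, these sectors have $m>\mathcal N$, so Eq. (12) bounds the last expression by a multiple of $a^{7/2}K_{I_i\cup I_{i+1}}$.

We now sum over $i$, average over translations of the partition, and use Eqs. (13) and (14). The total remainder is $\lesssim L(a^{10/3}+a^4+a^{7/2})$. The case $a<0$ follows by reflection. This proves Eq. (17).
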